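\documentclass[11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Tm}{T_{\max}}
\renewcommand{\paragraph}[1]{\par\smallskip\noindent\textit{#1.}\hspace{0.5em}}

\title{Short proofs for the $t$-spacing test in a spiked tensor}
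\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rank-one symmetric tensor of odd order $k$ on $\R^{d}$, of amplitude $\lambda$, is seen in Gaussian noise.
Aza\"is, Dalmao, and De Castro recently found the exponential rate at which the $t$-spacing test misses it. They
also bounded the risk of the maximum likelihood direction at finite $\lambda$, with the sharp minimax constant. We
give short self-contained proofs of both theorems. For the rate, we squeeze the $p$-value between two functions of
the maximum and of the spectrum of the Hessian, so that no regularity of the second maximum is needed. For the
risk, we count the global maximiser and no other critical point. The determinant of the Hessian can then be
replaced by a power of its trace, a single Gaussian variable, and random matrices drop out. The resulting bound
holds at every $\lambda$ and has no logarithmic loss: the risk is $(d-1)/(k\lambda^{2})+O(\lambda^{-4})$.
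\end{abstract}

\smallskip\noindent\textbf{MSC2020 subject classifications.} Primary 62F03, 60G60; secondary 62C20

\section{Introduction}\label{sec:intro}

Let $k\ge3$ be odd, let $d\ge3$, and suppose that we see $Y=\lambda\,e^{\otimes k}+\sigma W$, with $W$ a standard
Gaussian vector in the Euclidean space of symmetric tensors of order $k$ on $\R^{d}$. None of the unit vector $e$,
the amplitude $\lambda\ge0$ and the noise level $\sigma>0$ is known. This is the spiked tensor model of
\citet{richard2014}. The maximiser $\hat t$ of $Z(t)=\langle Y,t^{\otimes k}\rangle$ on the sphere estimates $e$,
and the $t$-spacing statistic $\mathbf T$ of \citet{add2024} is an exact $p$-value for the hypothesis $\lambda=0$.
Multiplying $Y$ by a positive number changes neither of them, so we set $\sigma=1$.

\medskip

The paper of \citet{add2026}, called ADD below, has two main theorems at fixed $(k,d)$. Its Theorem~2 identifies
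the limit of $-\lambda^{-2}\log\PP_{\lambda}\{\mathbf T>\alpha\}$. Its Theorem~4 brackets the risk
$\E\sin^{2}\angle(\hat t,e)$ by explicit bounds, both equivalent to $(d-1)/(k\lambda^{2})$. We prove the two
theorems again, in full, without using any lemma of ADD.

\paragraph{Why the proofs can be short} The proof of the rate in ADD studies the second maximum for its own sake.
It calls on a Kac--Rice formula with marks, a transfer lemma, the behaviour of a regressed field at its poles, and
the continuity of the second maximum in the observation. Yet the second maximum lies between two functions of the
spectrum of the Hessian, and these coincide at the tensor that determines the rate. Nothing else about it matters.

The proof of the risk bound in ADD counts all critical points above a level. It must then estimate the absolute
determinant of a spiked Gaussian matrix, in three zones of the sphere. But the global maximiser has two properties
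that a critical point lacks: $\nabla^{2}Z(\hat t)\preceq0$ and $Z(\hat t)\ge Z(e)$. By the first, the determinant
is at most a power of the trace. By the second, the Gaussian weight is exponentially small far from $e$. One
exponential moment in dimension one then bounds the density of $\hat t$ on the whole sphere.

\paragraph{Contributions}
\begin{enumerate}
\item \emph{Power.} Theorem~\ref{thm:rate} is Theorem~2 of ADD, together with their bounds at finite $\lambda$
(their Corollary~4). Both directions come from one two-sided inequality, Lemma~\ref{lem:squeeze}.
\item \emph{Estimation.} Theorem~\ref{thm:risk} follows from the density bound of Proposition~\ref{prop:density}.
It implies the three parts of Theorem~4 of ADD, with their constants and their threshold
(Section~\ref{sub:compare}). It also removes the threshold and the logarithms from the explicit bound.
\end{enumerate}
The results of ADD on growing dimension and on the known-variance test are not treated here.

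\paragraph{Related work} Several ideas below belong to ADD. The plan of Section~\ref{sec:power}, an inclusion
followed by an extremal tensor, is theirs. So are the upper bound on the second maximum and the monotonicity in
the spectrum (their Lemmas~5 and~6), which we merge and prove directly. The lower bound on the risk is their
version of the van Trees inequality \citep[see][]{gill1995}, and the variable $w$ of Section~\ref{sec:risk} appears
in their Lemma~C.4. Inequality~\eqref{eq:var} is the variance bound of \citet{kss}. It is closely tied to the
geometry of rank-one tensors, studied by \citet{kuriki2001} and, in monomial coordinates, by \citet{clr2023}.

The formula for the density of $\hat t$ goes back to the tube computation of \citet{weyl1939}. For statistical
versions see \citet{pazman1984}, \citet{skovgaard1990}, \citet{hillier1999} and \citet{taylor2016}. Bounding the
Jacobian of a normal map by a mean curvature is a classical device in geometry \citep{heintze1978}, and
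\citet{kss} use Hadamard's inequality for a similar purpose. Our shift of the Gaussian weight is a form of
Chernoff's bound. What we add is the use of the trace and of this shift together, and the lower half of
Lemma~\ref{lem:squeeze} as a substitute for continuity.

\paragraph{Notation} We keep the symbols of ADD: $M$ is the unit sphere of $\R^{d}$, $N=d-1\ge2$,
$m=\binom{d+k-1}{k}$, $\kappa=m-d$, $\rho^{2}=k/(2(k-1))\le3/4$ and $\Tm=\sqrt\kappa/\rho$. The area of $M$ is
$|M|$, and $\nabla$, $\nabla^{2}$, $\Delta$ are its gradient, Hessian and Laplacian. The variable $\xi$ is
standard Gaussian, with distribution function $\Phi$, and $x^{+}=\max(x,0)$.

\section{The model and the statistic}\label{sec:model}

\subsection{Coordinates and the maximiser}

Put $\psi_{t}=t^{\otimes k}$ and $z_{y}(t)=\langle y,\psi_{t}\rangle$, so that $Z=z_{Y}$ and
$\langle\psi_{s},\psi_{t}\rangle=\langle s,t\rangle^{k}$. Each orthonormal basis of $\R^{d}$ induces an orthonormal
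basis of the symmetric tensors, indexed by the $m$ multi-indices $\ba$ of degree $k$, in which
\begin{equation}\label{eq:coord}
z_{y}(x)=\sum_{\ba}y_{\ba}\binom k\ba^{1/2}x^{\ba},\qquad \|y\|^{2}=\sum_{\ba}y_{\ba}^{2}.
\end{equation}
Let $\partial_{1},\dots,\partial_{N}$ be the derivatives along an orthonormal basis of $t^{\perp}$.
Differentiating $\langle s,t\rangle^{k}$ shows that $\psi_{t}$ and the $k^{-1/2}\partial_{i}\psi_{t}$ are
orthonormal. The point $t$ is critical for $z_{y}$ exactly when $y$ is in the \emph{normal space} $\cN_{t}$, the
orthogonal complement of the $\partial_{i}\psi_{t}$.

Call $y$ \emph{regular} if $z_{y}$ has a single maximiser $\hat t$ on $M$ and $y$ is not a multiple of
$\psi_{\hat t}$. Almost every $y$ is regular. Indeed the convex function $y\mapsto\max_{M}z_{y}$ is differentiable
almost everywhere, each maximiser $t$ gives the subgradient $\psi_{t}$, and $t\mapsto\psi_{t}$ is injective as $k$
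is odd. Also the multiples of the $\psi_{t}$ form a set of dimension $d<m$.

\subsection{The statistic and the constant \texorpdfstring{$A$}{A}}

For a regular $y$, let $\lambda_{1}=z_{y}(\hat t)$ and $\eta=y-\lambda_{1}\psi_{\hat t}$. The noise estimate, the
normalised Hessian and the second maximum are
\[
\hat\sigma^{2}=\frac{\|\eta\|^{2}}{\kappa}=\frac{\|y\|^{2}-\lambda_{1}^{2}}{\kappa},\qquad
\Omega=\frac{\nabla^{2}z_{\eta}(\hat t)}{k}=\frac{\nabla^{2}z_{y}(\hat t)}{k}+\lambda_{1}\Id,\qquad
\lambda_{2}=\sup_{s\ne\hat t}\frac{z_{\eta}(s)}{1-\langle s,\hat t\rangle^{k}} .
\]
Since $z_{y}\le\lambda_{1}$, we have $\lambda_{2}\le\lambda_{1}$. The statistic is
\[
\mathbf T=\frac{H_{\Omega/\hat\sigma}(\lambda_{1}/\hat\sigma)}{H_{\Omega/\hat\sigma}(\lambda_{2}/\hat\sigma)},
\qquad H_{r}(\ell)=\int_{\ell}^{\infty}\det(u\,\Id-r)\,(\kappa+u^{2})^{-m/2}\,\dd u ,
\]
where we have dropped the normalising constant of the Student density. Fix $\alpha\in(0,1)$. The test misses the
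signal when $\mathbf T>\alpha$.

For a symmetric matrix $r$ of size $N$, put $F_{r}(x)=H_{r}(x)/H_{r}(\lmax(r))$ if $x\ge\lmax(r)$, and $F_{r}(x)=1$
otherwise. This is the survival function of a law on $(\lmax(r),\infty)$ with a positive density, and it is
continuous in $(r,x)$. So the root $u_{\alpha}(r)>\lmax(r)$ of $F_{r}(u)=\alpha$ is unique and continuous in $r$.
The constant of ADD is
\begin{equation}\label{eq:A}
A=\max\big\{u_{\alpha}(r)/\Tm:\ r\succeq0,\ \|r\|_{F}=\Tm\big\}.
\end{equation}

\subsection{Two inequalities in one variable}

\begin{lemma}[Powers of a cosine]\label{lem:cos}
One has
\begin{subequations}
\begin{align}
\tfrac k2\,c^{k-2}(1-c^{2})&\le1-c^{k}&&\text{for }0\le c\le1,\label{eq:amgm}\\
\sum_{j=2}^{k}\binom kj c^{2k-2j}(1-c^{2})^{j}&\le\rho^{-2}(1-c^{k})^{2}&&\text{for }-1\le c\le1.\label{eq:var}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The first reads $kc^{k-2}\le2+(k-2)c^{k}$, an arithmetic-geometric mean inequality. The sum in the second is
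$1-c^{2k}-kc^{2k-2}(1-c^{2})$. It is even in $c$, so we may take $c\ge0$. The right side minus the left side
vanishes at $c=1$, and its derivative is $-4(k-1)c^{k-1}\big[1-c^{k}-\frac k2c^{k-2}(1-c^{2})\big]\le0$.
\end{proof}

\section{The acceptance region and the power}\label{sec:power}

The first lemma eliminates $\lambda_{2}$. Its upper half confines the acceptance region $\{\mathbf T>\alpha\}$, and
its lower half shows that the region is as large as this allows.

\begin{lemma}[The statistic between two spectra]\label{lem:squeeze}
Let $y$ be regular with $\hat\sigma=1$. There is a matrix $r'\succeq0$ with $\|r'\|_{F}=\Tm$ such that
\[F_{\Omega}(\lambda_{1})\ \le\ \mathbf T\ \le\ F_{r'}(\lambda_{1}).\]
\end{lemma}

\begin{proof}
Let $r_{1}\ge\dots\ge r_{N}$ be the eigenvalues of $\Omega$. Write a point $s\ne\hat t$ as
$\cos\theta\,\hat t+\sin\theta\,v$, with $v\perp\hat t$ a unit vector. Use~\eqref{eq:coord} in a basis that starts
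with $\hat t,v$, with variables $x_{0},\dots,x_{N}$. The value and the gradient of $z_{\eta}$ vanish at $\hat t$, so
\[
z_{\eta}(x)=\frac k2\,x_{0}^{k-2}\sum_{i,j\ge1}\Omega_{ij}x_{i}x_{j}+\text{terms of lower degree in }x_{0}.
\]
The coordinates of $\eta$ on the displayed monomials are $\rho\,\Omega_{ii}$ and $\sqrt2\rho\,\Omega_{ij}$, $i<j$.
Their squares add up to $\rho^{2}\|\Omega\|_{F}^{2}$. Let $\eta_{j}$ be the coordinate on $x_{0}^{k-j}x_{1}^{j}$,
so that $\eta_{2}=\rho\,\Omega_{11}$. As $\|\eta\|^{2}=\rho^{2}\Tm^{2}$,
\[
z_{\eta}(s)=\sum_{j=2}^{k}\eta_{j}\binom kj^{1/2}\cos^{k-j}\theta\,\sin^{j}\theta,\qquad
\rho^{-2}\sum_{j=2}^{k}\eta_{j}^{2}\ \le\ \Tm^{2}-\|\Omega\|_{F}^{2}+\Omega_{11}^{2}
\ \le\ \Tm^{2}-\sum_{i\ge2}(r_{i}^{+})^{2}.
\]
The last step holds because $\Omega_{11}^{2}\le\max_{i}r_{i}^{2}$, and this maximum is attained at $r_{1}$ or at a
negative eigenvalue. Let $r_{1}'$ be the square root of the last expression, let $r_{i}'=r_{i}^{+}$ for $i\ge2$,
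and let $r'=\operatorname{diag}(r_{i}')$. Then $r'\succeq0$ and $\|r'\|_{F}=\Tm$.

By Cauchy--Schwarz and~\eqref{eq:var}, the quotient $z_{\eta}(s)/(1-\cos^{k}\theta)$ is at most $r_{1}'$. As
$\theta\to0$ it tends to $\Omega_{11}=v^{\top}\Omega v$. Hence
\[r_{1}\ \le\ \lambda_{2}\ \le\ r_{1}' .\]
The left inequality gives $H_{\Omega}(\lambda_{2})\le H_{\Omega}(r_{1})$, that is
$\mathbf T\ge F_{\Omega}(\lambda_{1})$.

Next, $\mathbf T=\PP\{U>\lambda_{1}\}$, where $U$ has a density proportional to
$\det(u\,\Id-\Omega)(\kappa+u^{2})^{-m/2}$ on $(\lambda_{2},\infty)$. The law with survival function $F_{r'}$ is the
law of $U$ reweighted by
\[L(u)=\ind\{u>r_{1}'\}\prod_{i}\frac{u-r_{i}'}{u-r_{i}} .\]
This function is nondecreasing, since $r_{i}\le r_{i}'\le r_{1}'$. Two nondecreasing functions of $U$ have a
nonnegative covariance, so $F_{r'}(\lambda_{1})=\E[L(U)\ind\{U>\lambda_{1}\}]/\E L(U)\ge\mathbf T$.
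\end{proof}

\begin{theorem}[The probability of a miss]\label{thm:rate}
Let $\chi_{m-1}$ be a chi variable with $m-1$ degrees of freedom, independent of $\xi$. For every $\lambda\ge0$,
\begin{subequations}
\begin{equation}\label{eq:student}
\PP_{\lambda}\{\mathbf T>\alpha\}\ \le\ \PP\big\{\rho(\lambda+\xi)<A\chi_{m-1}\big\}
\ \le\ \exp\Big(-\frac{\big((\rho\lambda-A\sqrt{m-1})^{+}\big)^{2}}{2(A^{2}+\rho^{2})}\Big).
\end{equation}
Moreover
\begin{equation}\label{eq:rate}
\lim_{\lambda\to\infty}-\frac1{\lambda^{2}}\log\PP_{\lambda}\{\mathbf T>\alpha\}\ =\ E:=\frac{\rho^{2}}{2(A^{2}+\rho^{2})} .
\end{equation}
\end{subequations}
\end{theorem}

\begin{proof}
\emph{The upper bound on the probability.} Let $y$ be regular with $\mathbf T>\alpha$. If $\hat\sigma=1$,
Lemma~\ref{lem:squeeze} gives $\lambda_{1}<u_{\alpha}(r')\le A\Tm$. By homogeneity, and since
$|z_{y}(e)|\le\lambda_{1}$ for odd $k$, we get in all cases
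\[\rho\,z_{y}(e)\ \le\ \rho\lambda_{1}\ <\ A\big(\|y\|^{2}-\lambda_{1}^{2}\big)^{1/2}
\ \le\ A\big(\|y\|^{2}-z_{y}(e)^{2}\big)^{1/2}.\]
At $y=Y$ this reads $\rho(\lambda+\xi)<A\chi_{m-1}$, with $\xi=\langle W,\psi_{e}\rangle$ and
$\chi_{m-1}=\|W-\xi\psi_{e}\|$. The variable $A\chi_{m-1}-\rho\xi$ is a $\sqrt{A^{2}+\rho^{2}}$-Lipschitz function
of $W$, with mean at most $A\sqrt{m-1}$. A $K$-Lipschitz function of $W$ exceeds its mean by $x>0$ with probability
at most $\exp(-x^{2}/(2K^{2}))$ \citep[Theorem~5.6]{blm2013}. This proves~\eqref{eq:student}, so the lower limit
in~\eqref{eq:rate} is at least $E$.

\emph{The lower bound on the probability.} Let $r$ attain the maximum in~\eqref{eq:A} and let $\lmax(r)<a<A\Tm$,
so that $F_{r}(a)>\alpha$. In a basis that starts with $e$, define $y_{0}$ by
\[z_{y_{0}}(x)=a\,x_{0}^{k}+\frac k2\,x_{0}^{k-2}\sum_{i,j\ge1}r_{ij}x_{i}x_{j}.\]
Then $\|y_{0}\|^{2}=a^{2}+\kappa$. On $M$ the second term is at most $\lmax(r)(1-x_{0}^{k})$: use~\eqref{eq:amgm}
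if $x_{0}\ge0$, and note that it is nonpositive if $x_{0}<0$. So $z_{y_{0}}<a$ except at $e$. Thus $y_{0}$ is
regular, with $\hat t=e$, $\lambda_{1}=a$, $\hat\sigma=1$ and $\Omega=r$.

Let $y\to y_{0}$ through regular tensors. Every limit point of $\hat t$ maximises $z_{y_{0}}$, so $\hat t\to e$.
Hence $\lambda_{1}$, $\hat\sigma$ and the spectrum of $\Omega$ converge, and Lemma~\ref{lem:squeeze} gives
$\mathbf T\ge F_{\Omega/\hat\sigma}(\lambda_{1}/\hat\sigma)\to F_{r}(a)>\alpha$. So $\mathbf T>\alpha$ almost
everywhere on a ball of centre $y_{0}$ and of some radius $\epsilon>0$. By scale invariance the same holds on the
ball of centre $\tau y_{0}$ and radius $\epsilon$, for each $\tau\ge1$.

Take $\lambda$ large and $\tau=\lambda a/(a^{2}+\kappa)$. Then
$\|\tau y_{0}-\lambda\psi_{e}\|^{2}=\lambda^{2}\kappa/(a^{2}+\kappa)$, and the density of $Y$ on this ball is at
least $\exp\big(-\lambda^{2}\kappa/(2(a^{2}+\kappa))-O(\lambda)\big)$. So the upper limit in~\eqref{eq:rate} is at
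most $\kappa/(2(a^{2}+\kappa))$, which tends to $E$ as $a\uparrow A\Tm$.
\end{proof}

\section{The risk of the maximiser}\label{sec:risk}

\subsection{A bound on its density}

Let $\lambda>0$. For $t\in M$ at angle $\theta$ from $e$, put $c=\cos\theta$, $\delta=1-c^{k}$ and
$w=\sqrt k\,c^{k-1}\sin\theta$. Let $q$ be the orthogonal projection of $\psi_{e}$ on $\cN_{t}$. The gradient of
$\langle e,\cdot\rangle^{k}$ at $t$ has norm $\sqrt k\,w$, so
\begin{equation}\label{eq:q}
\|q\|^{2}=1-w^{2},\qquad\langle q,\psi_{t}\rangle=c^{k},\qquad 2\delta-w^{2}=\|q-\psi_{t}\|^{2}\ge0 .
\end{equation}
Define the nondecreasing function
\[J(\mu)=\inf_{a>0}\ a^{N}\exp\Big(N\Big(\frac\mu a-1\Big)+\frac{N(N+1+1)}{2a^{2}}\Big).\]

\begin{proposition}[Density of the maximiser]\label{prop:density}
With respect to the area measure, $\hat t$ has a density $p$ with
\begin{subequations}
\begin{align}
p(t)&\le\Big(\frac k{2\pi}\Big)^{N/2}J(\lambda c^{k})\,\exp(-\lambda^{2}w^{2}/2)&&\text{if }c\ge0,\label{eq:near}\\
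p(t)&\le\Big(\frac k{2\pi}\Big)^{N/2}J(\lambda)\,\exp(-\lambda^{2}\delta/4)&&\text{for all }t.\label{eq:far}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
\emph{Change of variables.} Consider the map $(t,y)\mapsto y$ on the manifold $\{(t,y):y\in\cN_{t}\}$, of dimension
$m$, with the measure $\dd y\,\dd t$. It is an isometry on each fibre. When $t$ moves in the $i$th direction,
differentiating $\langle y,\partial_{j}\psi_{t}\rangle=0$ gives
$\langle\dot y,\partial_{j}\psi_{t}\rangle=-\nabla^{2}_{ij}z_{y}(t)$. So the differential is block triangular, and
the Jacobian is $k^{-N/2}|\det\nabla^{2}z_{y}(t)|$. Let $C_{t}\subset\cN_{t}$ be the set of the $y$ for which $t$
maximises $z_{y}$. Almost every $y$ lies in exactly one $C_{t}$. The area formula, which is the change of variables
formula with preimages counted \citep[Theorem~3.2.5]{federer1969}, gives
\begin{equation}\label{eq:p}
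p(t)=k^{-N/2}(2\pi)^{-m/2}\int_{C_{t}}\det\big(-\nabla^{2}z_{y}(t)\big)\,\exp\big(-\tfrac12\|y-\lambda\psi_{e}\|^{2}\big)\,\dd y .
\end{equation}

\emph{The trace.} Let $b=-\Delta\psi_{t}/(kN)$. On $C_{t}$ the matrix $-\nabla^{2}z_{y}(t)$ is positive
semidefinite, with trace $kN\langle y,b\rangle$. So its determinant is at most $(k\langle y,b\rangle^{+})^{N}$. A
function $f(x)$ of $x=\langle s,t\rangle$ has the Laplacian $(1-x^{2})f''-Nxf'$, in $s$ or in $t$. Hence
\[z_{b}(s)=g(\langle s,t\rangle),\qquad g(x)=x^{k}-\frac{k-1}N\,x^{k-2}(1-x^{2}).\]
It follows that $b\in\cN_{t}$, $\langle\psi_{t},b\rangle=1$, $\langle q,b\rangle=g(c)$ and
\[\|b\|^{2}=-\frac{\Delta z_{b}(t)}{kN}=\frac{g'(1)}k\le\frac{N+2}N .\]
Also $g(x)\le x^{k}$ on $[0,1]$, and $g\le1$ on $[-1,0]$ by~\eqref{eq:amgm} and $N\ge2$.

\emph{The shift.} Let $q'$ be either $q$ or $(q+\psi_{t})/2$. For $y\in C_{t}$ we have
$\langle y,\psi_{e}\rangle=\langle y,q\rangle\le\langle y,\psi_{t}\rangle$. So
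$\langle y,\psi_{e}\rangle\le\langle y,q'\rangle$, that is
$\|y-\lambda\psi_{e}\|^{2}\ge\|y-\lambda q'\|^{2}+\lambda^{2}(1-\|q'\|^{2})$. Insert this and the trace bound
in~\eqref{eq:p}, and integrate over all of $\cN_{t}$, of dimension $m-N$:
\[p(t)\le\Big(\frac k{2\pi}\Big)^{N/2}\exp\Big(-\frac{\lambda^{2}}2(1-\|q'\|^{2})\Big)\,
\E\big[\big((\lambda\langle q',b\rangle+\|b\|\xi)^{+}\big)^{N}\big].\]
Since $x^{+}\le a\exp(x/a-1)$ for all $a>0$, the expectation is at most $J(\lambda\langle q',b\rangle)$. For
$q'=q$ and $c\ge0$, we have $1-\|q'\|^{2}=w^{2}$ and $\langle q',b\rangle\le c^{k}$. For $q'=(q+\psi_{t})/2$, we
have $1-\|q'\|^{2}\ge\delta/2$ by~\eqref{eq:q}, and $\langle q',b\rangle\le1$.
\end{proof}

\subsection{Lower and upper bounds}

For an estimator $\hat e$ with values in $M$, let $R_{\lambda}(\hat e)=\E\sin^{2}\angle(\hat e,e)$, with $e$
uniform on $M$. The upper bounds below are proved at each fixed $e$. For $\theta_{1}\in(0,\pi/2)$ and $u\in\R$, let
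\[\varrho=1-\inf_{0<\theta\le\theta_{1}}\cos^{2k-2}\theta\,\Big(\frac{\sin\theta}\theta\Big)^{2},\]
and let $\mathrm{Rem}_{\rm far}$ be the expected number of critical points of $Z$ with $\theta>\theta_{1}$ and with
value at least $u$.

\begin{theorem}[Risk bounds]\label{thm:risk}
Let $\lambda>0$.
\begin{itemize}
\item[\rm(i)] Every estimator satisfies
$R_{\lambda}(\hat e)\ge\big(N-d\,R_{\lambda}(\hat e)\big)^{2}/(Nk\lambda^{2})$.
\item[\rm(ii)] If $\lambda\ge N/\rho$, then for all $\theta_{1}\in(0,\pi/2)$ and $u\in\R$,
\[R_{\lambda}(\hat t)\ \le\ \frac N{k\lambda^{2}}\cdot\frac{1+N/(2\lambda^{2})}{(1-\varrho)^{(d+1)/2}}
+\mathrm{Rem}_{\rm far}+\Phi(u-\lambda).\]
\item[\rm(iii)] With no condition on $\lambda$,
\[R_{\lambda}(\hat t)\ \le\ \frac N{k\lambda^{2}}\exp\Big(\frac{3(N+2)(N+8)}{4\lambda^{2}}\Big)
+|M|\Big(\frac{k\lambda^{2}}{2\pi}\Big)^{N/2}\exp\Big(\frac{N(N+2)}{2\lambda^{2}}-\frac{\lambda^{2}}{28}\Big).\]
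\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $f(t)=\langle\hat e,t\rangle^{2}/2$ and $\ell=1-\langle\hat e,e\rangle^{2}$. Then
$\|\nabla f(e)\|^{2}=\ell(1-\ell)\le\ell$ and $\Delta f(e)=d\ell-N$. Given $Y$, the density of $e$ is proportional
to $\exp(\lambda Z(e))$. The divergence theorem therefore gives
$N-d\,\E\ell=\lambda\,\E\langle\nabla f(e),\nabla Z(e)\rangle$. As $\nabla Z(e)=\nabla z_{W}(e)$, we have
$\E\|\nabla Z(e)\|^{2}=kN$, and Cauchy--Schwarz concludes.

\smallskip
(ii) From now on $\theta$ also denotes the angle between $\hat t$ and $e$. If $\theta>\theta_{1}$, then either
$Z(e)<u$ or $\hat t$ is one of the points counted by $\mathrm{Rem}_{\rm far}$. So
$\PP\{\theta>\theta_{1}\}\le\Phi(u-\lambda)+\mathrm{Rem}_{\rm far}$.

On $\{\theta\le\theta_{1}\}$ use~\eqref{eq:near} with $a=\lambda$ in $J$, then $\delta\ge w^{2}/2$
from~\eqref{eq:q}, then $w^{2}\ge k(1-\varrho)\theta^{2}$. As $\sin\theta\le\theta$, polar coordinates give
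\begin{align*}
\E[\sin^{2}\theta;\,\theta\le\theta_{1}]
&\le\Big(\frac{k\lambda^{2}}{2\pi}\Big)^{N/2}\exp\Big(\frac{N(N+2)}{2\lambda^{2}}\Big)
\int_{\R^{N}}\|x\|^{2}\exp\Big(-\frac k2(\lambda^{2}+N)(1-\varrho)\|x\|^{2}\Big)\dd x\\
&=\frac N{k\lambda^{2}}\,(1-\varrho)^{-(N+2)/2}\Big(\frac{\exp(N/\lambda^{2})}{1+N/\lambda^{2}}\Big)^{(N+2)/2}.
\end{align*}
By $x-\log(1+x)\le x^{2}/2$, the last factor is at most $\exp(\epsilon)$ with
$\epsilon=(N+2)N^{2}/(4\lambda^{4})$. Since $N^{2}/\lambda^{2}\le3/4$ and $N\ge2$, we have
$\epsilon\le3N/(8\lambda^{2})\le1/4$. So $\exp(\epsilon)\le1+4\epsilon/3\le1+N/(2\lambda^{2})$.

\smallskip
(iii) Put $x=k\sin^{2}\theta$ and let $B$ be the cap $\{c>0,\ x\le1/3\}$. Outside $B$ we have
$c^{k}\le\exp(-1/6)\le6/7$, so $\delta\ge1/7$. Then~\eqref{eq:far}, with $a=\lambda$ in $J$, bounds
$\PP\{\hat t\notin B\}$ by the second term of (iii).

On $B$ we have $c^{2k}=(1-x/k)^{k}\ge1-x\ge2/3$. The choice $a=\lambda c^{k}$ gives
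\[J(\lambda c^{k})\le\lambda^{N}c^{kN}\exp\big(3N(N+2)/(4\lambda^{2})\big).\]
Take $w$ as the radial variable. As $\dd w=\sqrt k\,c^{k-2}(1-x)\,\dd\theta$,
\[c^{kN}\sin^{N+1}\theta\,\dd\theta=k^{-(N+2)/2}\,\frac{c^{N+3-2k}}{1-x}\,w^{N+1}\,\dd w,\qquad
\frac{c^{N+3-2k}}{1-x}\le\frac1{(1-x)^{2}}\le1+6x(1-x)\le1+6w^{2}.\]
The middle inequality compares a convex function with a concave one, and it holds at $x=0$ and at $x=1/3$. The
last one uses $w^{2}=xc^{2k-2}$. With $V\sim N(0,\lambda^{-2}\Id_{N})$, \eqref{eq:near} now gives
\[\E[\sin^{2}\theta;\,\hat t\in B]\ \le\ \exp\Big(\frac{3N(N+2)}{4\lambda^{2}}\Big)\,\frac{\E[\|V\|^{2}+6\|V\|^{4}]}k
\ =\ \frac N{k\lambda^{2}}\exp\Big(\frac{3N(N+2)}{4\lambda^{2}}\Big)\Big(1+\frac{6(N+2)}{\lambda^{2}}\Big).\]
This is at most the first term of (iii).
\end{proof}

\begin{corollary}[The minimax constant]
At fixed $(k,d)$, the Bayes risk, the minimax risk and the risk of $\hat t$ are all
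$(d-1)/(k\lambda^{2})+O(\lambda^{-4})$ as $\lambda\to\infty$.
\end{corollary}

\begin{proof}
The three risks are in nondecreasing order. Part (iii) bounds the last one. Expanding the square in (i) gives
$R_{\lambda}(\hat e)\ge N/(k\lambda^{2}+2d)$ for every estimator.
\end{proof}

\subsection{Recovering the constants of ADD}\label{sub:compare}

Theorem~\ref{thm:risk} contains Theorem~4 of ADD, part by part. The two parts (i) are identical.

\paragraph{Part (ii)} The bound of ADD is ours with a quantity $\epsilon_{A}$ in place of $N/(2\lambda^{2})$, under
hypotheses that include $N/\rho<u<\lambda$. In their Lemma~C.2, $1+\epsilon_{A}$ is a factor larger than one times
$1+r_{N}$, where $r_{N}=\E(1+\xi/\ell)^{N}-1$ for some $\ell\in(0,\lambda]$. Hence
$\epsilon_{A}\ge r_{N}\ge\binom N2\lambda^{-2}\ge N/(2\lambda^{2})$, and our bound implies theirs.

\paragraph{Part (iii)} For $\lambda$ above a threshold $\lambda_{0}(k,d)$, ADD prove
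\begin{equation}\label{eq:add}
R_{\lambda}(\hat t)\le\frac N{k\lambda^{2}}\exp\Big(\frac{c_{1}\log\lambda+c_{1}'}{\lambda^{2}}\Big)
+2\,\PP\{\chi^{2}_{N}>8\log\lambda\}+\frac1{4\lambda^{4}},
\end{equation}
with $c_{1}=\frac{27(3k-2)(N+2)}{16k}+\frac{12(k-1)}k$ and $c_{1}'=\frac89(N^{2}+2)$. The conditions that define
$\lambda_{0}$ include $\lambda>4N/(3\rho)$, $\lambda\ge4\sqrt{d+3}$ and, with a constant $m_{N}>0$,
\[\tfrac{10(4k-1)}3\,|M|\,\big(\tfrac{k-1}\pi\big)^{N/2}\big(\rho\lambda+\rho\sqrt N+m_{N}\big)^{N}\lambda^{4}\exp(-\lambda^{2}/32)\le1 .\]
As $(k-1)\rho^{2}=k/2$, they imply
\[\lambda\ge N,\qquad\log\lambda\ge2,\qquad|M|\Big(\frac{k\lambda^{2}}{2\pi}\Big)^{N/2}\exp(-\lambda^{2}/32)\le\frac3{110\,\lambda^{4}} .\]
Then $N(N+2)/(2\lambda^{2})\le1$, and the second term of Theorem~\ref{thm:risk}(iii) is at most
$3\exp(1)/(110\lambda^{4})<1/(4\lambda^{4})$. For the first term, $c_{1}\ge\frac{63}{16}(N+2)$ gives
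\[\tfrac34(N+2)(N+8)\ \le\ \tfrac{15}2(N+2)+\tfrac34N^{2}\ \le\ c_{1}\log\lambda+c_{1}' .\]
So~\eqref{eq:add} holds for every $\lambda>\lambda_{0}(k,d)$, even without its chi-square term.

\end{document}
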